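\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\varepsilon}
\newcommand{\M}{\mathcal M}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\dv}{div}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{thmA}{Theorem A}

\title{The range of exponents for monotone solutions of supercritical Neumann problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study positive solutions of the Neumann problem for $-\Delta u+u=a(x)f(u)$ on a product of $m$ unit balls, with $a$ nondecreasing in each of the $m$ radii. For $f(u)=u^{p-1}$, Cowan and Moameni found a monotone solution when $p<2^*_m=2m/(m-2)$. We show that this is exactly the range in which every weight admits a monotone solution, and we give two explicit conditions on the weight under which solutions exist at and beyond $2^*_m$. Monotone solutions exist for all $p>2$ if and only if $a$ depends on at most two radii. For the H\'enon weight on a product of $m\ge3$ balls of dimension $n$, the supremum of the solvable exponents is of order $n^2$. For general $f$ we remove the Ambrosetti--Rabinowitz condition and the monotonicity of $f$, and we allow any growth $o(u^{2^*_m-1})$.
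\end{abstract}

\section{Introduction}

This paper concerns the Neumann problem
\begin{equation}\label{eq}
\left\{\begin{array}{ll}
-\Delta u+u=a(x)f(u), & \mbox{ in }\Omega,\\
u>0, & \mbox{ in }\Omega,\\
\partial_\nu u=0, & \mbox{ on }\partial\Omega,
\end{array}\right.
\end{equation}
where $\Omega$ is a product of $m$ balls and $a$ is monotone in the radii. On one ball, monotone solutions exist however fast $f$ grows. On a product, Cowan and Moameni \cite{CM} obtained them below the Sobolev exponent of dimension $m$. We ask whether this restriction belongs to the problem or to the method, and what happens above it.

\subsection{Main results and assumptions}

\noindent\textbf{The domain.} Let $\Omega=B^{n_1}\times\dots\times B^{n_m}\subset\R^N$, where $B^n$ is the unit ball of $\R^n$, $n_k\ge1$ and $N=\sum n_k$. These are the domains of $m$ revolution treated in \cite{CM}. For $x=(x^1,\dots,x^m)\in\Omega$ put
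\[
t_k=|x^k|,\qquad s_k=1-t_k,\qquad r=(s_1^2+\dots+s_m^2)^{1/2}.
\]
Functions of $t=(t_1,\dots,t_m)$ are regarded as functions both on $\Omega$ and on $Q=(0,1)^m$, and $\one=(1,\dots,1)$. We write $\int h$ for the \emph{mean value} of $h$ over $\Omega$. For functions of $t$ this is the integral against the probability measure $d\mu=\prod n_kt_k^{n_k-1}dt_k$. The norms $\|\cdot\|_q$ are normalized in the same way, and
\[
\langle u,v\rangle=\int(\nabla u\cdot\nabla v+uv),\qquad \|u\|^2=\langle u,u\rangle .
\]
Throughout, $2^*=2^*_m$ means $2m/(m-2)$ if $m\ge3$ and $\infty$ if $m\le2$.

\begin{definition}
Let $\M$ be the set of nonnegative functions of $t\in Q$ that are nondecreasing in each variable, and let $K_m=\M\cap H^1(\Omega)$. A weight $a$ is admissible if $a\in\M\cap L^\infty$ and $a\not\equiv0$. We then put
\[
A=\|a\|_\infty,\qquad \lambda_1=\min\Big\{\|u\|^2:\ u\in H^1(\Omega),\ \int au^2=1\Big\}.
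\]
\end{definition}

A \emph{solution} of \eqref{eq} is an a.e.\ positive $u\in H^1(\Omega)$ with $af(u)\in L^1$ and $\langle u,\varphi\rangle=\int af(u)\varphi$ for all bounded $\varphi\in H^1(\Omega)$. Since $af(u)\ge0$, truncation extends this identity to all $\varphi\in H^1(\Omega)$. The main theorem of \cite{CM} reads as follows.

\begin{thmA}
Let $a\in K_m\cap L^\infty$ be positive a.e. Let $f\in C^1([0,\infty))$ be strictly increasing, with $f(0)=f'(0)=0$ and $f(z)\le C(1+z^{p-1})$ for some $2<p<2^*_m$. Suppose that $F(z)=\int_0^zf$ satisfies $zf(z)\ge\vartheta F(z)$ and $F(lz)\ge2lF(z)$ for some $\vartheta>2$ and $l>1$. Then \eqref{eq} has a solution in $K_m$.
\end{thmA}

\noindent\textbf{Assumptions on $f$.} With $\bar f(z)=\max_{[0,z]}f$, we need only the following.
\begin{itemize}
\item[$F_1$:] $f:[0,\infty)\to[0,\infty)$ is locally Lipschitz and
$\displaystyle\limsup_{z\to0}\frac{f(z)}z<\lambda_1<\liminf_{z\to\infty}\frac{f(z)}z$.
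\item[$F_2$:] $\displaystyle\liminf_{z\to\infty}\frac{\bar f(z)}{z^{2^*-1}}=0$ if $m\ge3$, and $\displaystyle\liminf_{z\to\infty}\frac{\log\bar f(z)}{z^2}=0$ if $m=2$. Nothing is required if $m=1$.
\end{itemize}

\begin{theorem}\label{T1}
If $a$ is admissible and $F_1$, $F_2$ hold, then \eqref{eq} has a bounded solution in $K_m$.
\end{theorem}

This contains Theorem A. It also covers $z\log(1+z)$, the almost critical function $z^{2^*-1}/\log(e+z)$ when $m\geq3$, and $z(e^{z^\gamma}-1)$ with $0<\gamma<2$ when $m=2$.

In the remaining statements $f(u)=u^{p-1}$ with $p>2$. The first of them passes the exponent $2^*_m$.

\begin{theorem}\label{T2}
Let $m\ge3$ and let $a$ be admissible.
\begin{enumerate}
\item Problem \eqref{eq} has a bounded solution in $K_m$ whenever
\[
p\le1+\frac{\int a}{e\,\kappa A},\qquad\mbox{where}\quad\kappa=\sum_{k=1}^m\frac1{n_k(n_k+2)}.
\]
\item Suppose that $a\ge A\,(1-\sum b_ks_k)-o(r)$ as $t\to\one$, where $b_k\ge0$ and
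\begin{equation}\label{curv}
(m-3)(b_1+\dots+b_m)<4(N-m).
\end{equation}
Then there is $\delta>0$ such that \eqref{eq} has a bounded solution in $K_m$ for all $p<2^*_m+\delta$.
\end{enumerate}
\end{theorem}

Some condition on $a$ is needed here, even at $p=2^*_m$ and even if one gives up symmetry and monotonicity of the solution.

\begin{theorem}\label{T3}
Let $m\ge3$, fix $\beta\in(0,1]$ with $\beta<m-2$, and let
\[
a_\alpha=(t_1\cdots t_m)^\alpha\exp(-\alpha r^\beta).
\]
There is $C_0=C_0(N,\beta)\geq1$ such that, if $p\ge2^*_m$ and $\alpha\ge C_0p$, then \eqref{eq} with $a=a_\alpha$ has no bounded solution at all, and no solution in $K_m$, bounded or not.

The same holds for $a=(t_1\cdots t_m)^\alpha$ if $m\ge4$. It holds for this weight also if $m=3$ and $p>6$, with $C_0$ depending on $p$.
\end{theorem}

For large $p$ there is an obstruction that applies to every weight. We say that a function \emph{depends on} $t_k$ if it is not a.e.\ equal to a function of the other variables.

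\begin{theorem}\label{T4}
Let $a$ be admissible and depend on three variables $t_i,t_j,t_k$ (and possibly on others). Let $n=\max\{n_i,n_j,n_k\}$. If $p\ge60(n+2)^2$, then \eqref{eq} has no solution in $K_m$.
\end{theorem}

Let $\mathcal P(a)$ be the set of $p>2$ for which \eqref{eq} has a solution in $K_m$.

\begin{corollary}\label{C}
Let $m\ge3$.
\begin{enumerate}
\item $\mathcal P(a)\supset(2,2^*_m)$ for every admissible $a$. For all large $\alpha$, equality holds for $a=a_\alpha$ and, if $m\ge4$, for $a=|x|^\alpha$. These weights satisfy the hypotheses of Theorem A.
\item If an admissible $a$ depends on at most two variables, then $\mathcal P(a)=(2,\infty)$. Otherwise $\mathcal P(a)$ is bounded.
\end{enumerate}
\end{corollary}

\begin{example}
Let $\Omega=(B^n)^m$ with $m\geq3$, and let $a=|x|^\alpha$ with $\alpha>0$. Then $a/A\ge(t_1\cdots t_m)^{\alpha/m}$, so $\int a\ge Ae^{-\alpha/n}$ by Jensen's inequality. Hence
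\[
\Big(2,\ 1+\frac{n(n+2)}{m\,e^{1+\alpha/n}}\Big]\subset\mathcal P(a)\subset\big(2,\ 60(n+2)^2\big).
\]
For fixed $m$ and $\alpha$, $\sup\mathcal P(a)$ is therefore of exact order $n^2$, whereas $2^*_m$ does not depend on $n$. For $m=3$, $n=10$, $\alpha=2$ we obtain all $p\le13$, against $p<6$ in Theorem A.
\end{example}

\begin{remark}
For $m\ge3$ the value $0$ in $F_2$ cannot be replaced by any positive number, since by scaling Theorem \ref{T3} applies to $f=\E z^{2^*-1}$. If $m=3<N$, every admissible Lipschitz weight satisfies \eqref{curv}, so the restriction $\beta<1$ in Theorem \ref{T3} is then necessary. We do not determine $\sup\mathcal P(a)$ exactly for a general weight, and we make no optimality claim for the constant in \eqref{curv} or for $F_2$ when $m=2$.
\end{remark}

\subsection{Outline of the proofs}

For Theorem \ref{T1} we truncate $f$ and apply the mountain pass theorem inside $K_m$, as Bonheure, Noris and Weth \cite{BNW} did in the ball. The main point is that an energy bound implies an $H^1$ bound (Proposition \ref{energy}). Testing with the first eigenfunction and then using a Pohozaev identity goes back to de Figueiredo, Lions and Nussbaum \cite{DLN}. Here the energy could concentrate on any face of $Q$ and $a$ may be discontinuous, so we work with limit measures, face by face. One step is a higher integrability estimate in the spirit of \cite{CFRS}.

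Part 1 of Theorem \ref{T2} follows from an oscillation estimate for the linear problem. Part 2 starts from the method of Brezis and Nirenberg \cite{BN}, with the boundary expansion of \cite{AM,Wa}. We then maximize over a truncated cone and show that the linear solution operator sends the maximizer back into it. This last device is in the spirit of Moameni's principle \cite{Mo,CM}.

Theorem \ref{T3} uses a Pohozaev identity for a field that dilates the $m$ directions normal to $\{r=0\}$, an idea that Passaseo \cite{Pa} used for Dirichlet problems. Under Neumann conditions an error term $\int u|\nabla u|$ remains, and Lemma \ref{weighted} controls it. For Theorem \ref{T4} we note that each radial derivative of $u$ is a positive supersolution of a linearized problem. By the Allegretto--Piepenbrink argument, $u$ is then stable under perturbations that vanish where that radius is $0$ or $1$. Three such inequalities can be glued together by Hardy's inequality in codimension three.

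\subsection{Background}

In the ball, increasing solutions with no growth restriction were found by Barutello, Secchi and Serra \cite{BSS} for the H\'enon weight and by Serra and Tilli \cite{ST} for monotone weights. The Ambrosetti--Rabinowitz condition was removed in \cite{BNW}. Thus the case $m=1$ of Theorem \ref{T1} is only a mild extension of known results.

Cones of monotone functions have since been used for Dirichlet problems \cite{CM2,GG} and for Neumann problems on annuli \cite{KMM}. Critical Neumann problems with a weight on smooth domains are studied in \cite{CW}. Greco and Weth \cite{GW} use derivatives of a symmetric Neumann solution on a box to bound its Morse index from below by the number of variables on which it depends. For products of $m\ge3$ balls, Theorem A and its corollary in \cite{CM} for weights depending on fewer variables are the best earlier results known to us.

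\section{Linear problems and inequalities on products of balls}

Let $L=-\Delta+1$ with Neumann conditions, and let $P_\tau=e^{\tau\Delta}$ be the Neumann heat semigroup. Its kernel is the product of the kernels of the balls, so it is smooth and positive on $\overline\Omega\times\overline\Omega$. Since $L^{-1}=\int_0^\infty e^{-\tau}P_\tau\,d\tau$, we have $L^{-1}h\ge c\int h$ for $h\ge0$, with $c>0$. This gives the positivity of all the solutions constructed below. The next result is proved in the Appendix. The invariance of the cone under $L^{-1}$ is due to \cite{CM}.

\begin{proposition}\label{lin}
\begin{enumerate}
\item For $\tau>0$ and $\Lambda\ge0$, the operators $P_\tau$ and $(L+\Lambda)^{-1}$ map $\M\cap L^2$ into $K_m$.
\item If $h\in\M\cap L^\infty$, then $\|L^{-1}h\|_\infty\le\int h+\kappa\|h\|_\infty$.
\end{enumerate}
\end{proposition}

Chebyshev's inequality, applied in one variable after another, gives the Harris inequality
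\begin{equation}\label{harris}
\int gh\ge\int g\int h\qquad(g,h\in\M).
\end{equation}
It holds for every product probability measure on $Q$.

As observed in \cite{CM}, $\int h\le C\int_{(1/2,1)^m}h\,dt$ for $h\in\M$. The Sobolev and Trudinger inequalities on this smaller cube therefore give, for $u\in K_m$ with $\|u\|\le1$,
\begin{equation}\label{emb}
\|u\|_{2^*}\le C\quad(m\ge3),\qquad\int e^{cu^2}\le C\quad(m=2),\qquad\|u\|_\infty\le C\quad(m=1).
\end{equation}

\begin{lemma}\label{sup}
Let $m\ge2$, $h\in L^\infty$ and $v=L^{-1}h\in K_m$. Then for $0<\tau\le1$,
\[
\|v\|_\infty\le C\omega(\tau)\|v\|+\tau\|h\|_\infty,
\]
where $\omega(\tau)=\tau^{-(m-2)/4}$ if $m\ge3$ and $\omega(\tau)=(1+|\log\tau|)^{1/2}$ if $m=2$.
\end{lemma}

\begin{proof}
Since $P_\tau v\in K_m$,
\[
v=e^{-\tau}P_\tau v+\int_0^\tau e^{-\tau'}P_{\tau'}h\,d\tau'\le P_\tau v(\one)+\tau\|h\|_\infty .
\]
For $\tau\le1$ the Neumann heat kernel of $B^n$ is at most $C\tau^{-n/2}e^{-|x-y|^2/(C\tau)}$ (see \cite[Section 3.2]{Da}). Its average over $|x|=1$ is thus at most $C\tau^{-1/2}$. Hence $P_\tau v(\one)$ is the integral of $v$ against a probability density bounded by $C\tau^{-m/2}$. By Jensen's inequality, $\Psi(P_\tau v(\one))\le C\tau^{-m/2}\int\Psi(v)$ for every convex $\Psi\ge0$. Now use \eqref{emb}.
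\end{proof}

\begin{lemma}[Hardy inequality]\label{hardy}
Let $3\le l\le m$ and $r_l=(s_1^2+\dots+s_l^2)^{1/2}$. For all $v\in H^1(\Omega)$,
\[
(l-2)\|v/r_l\|_2\le2\|\nabla v\|_2+\nu_l\|v\|_2,\qquad\nu_l^2=\sum_{k\le l}(n_k+1)^2 .
\]
\end{lemma}

\begin{proof}
The field $Z=-r_l^{-2}(s_1x^1,\dots,s_lx^l,0,\dots,0)$ belongs to $W^{1,1}$, is tangent to $\partial\Omega$, and satisfies $|Z|\le1/r_l$. Moreover
\[
\dv Z=\frac{l-\sum_{k\le l}(n_k+1)s_k}{r_l^2}-\frac{2\sum_{k\le l}t_ks_k^2}{r_l^4}\ge\frac{l-2}{r_l^2}-\frac{\nu_l}{r_l}.
\]
For smooth $v$, apply the Cauchy--Schwarz inequality in $\int v^2\dv Z=-2\int vZ\cdot\nabla v$. The general case follows by density.
\end{proof}

\section{Variational preliminaries}

We use the following standard form of the mountain pass theorem.

\begin{theorem}\label{MP}
Let $K$ be a closed convex cone in a Hilbert space. Let $E$ be a functional with locally Lipschitz gradient that satisfies the Palais--Smale condition, and suppose $u-\nabla E(u)\in K$ for all $u\in K$. Suppose that $E(0)=0$, that $E\ge c>0$ on a sphere centred at $0$, and that $E(v)\le0$ for some $v\in K$ outside this sphere. Then $E$ has a critical point $u\in K$ with $c\le E(u)\le\max_{0\le\theta\le1}E(\theta v)$.
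\end{theorem}

Indeed, small Euler steps of a flow $\dot u=-\chi(u)\nabla E(u)$ with $\chi\ge0$ are convex combinations of points of $K$. Such flows preserve $K$, and the usual deformation argument applies to paths in $K$; compare \cite[Section 4]{BNW}.

The next result takes the place of the Ambrosetti--Rabinowitz condition. It has no growth hypothesis.

\begin{proposition}\label{energy}
Let $a$ be admissible. Let $g_j:[0,\infty)\to[0,\infty)$ be continuous and uniformly bounded on bounded sets, and put $G_j(z)=\int_0^zg_j$. Suppose that $u_j\in K_m\cap L^\infty$ satisfy $Lu_j=ag_j(u_j)$, and that the sequences
\[
\int u_j\qquad\mbox{and}\qquad\frac12\|u_j\|^2-\int aG_j(u_j)
\]
are bounded. Then $\|u_j\|$ is bounded.
\end{proposition}

\begin{proof}
Suppose that $\|u_j\|\to\infty$ along a subsequence. Put $w_j=u_j/\|u_j\|$ and $\Gamma_j=G_j(u_j)/\|u_j\|^2\in\M$, and write $\partial_k=\partial/\partial t_k$. Then $w_j\to0$ in $L^1$, and hence in $L^{2+\E}$ with $\E=2/N$. Also $\int a\Gamma_j\to1/2$, so $\int\Gamma_j$ is bounded by \eqref{harris}. We may assume that, as measures on $\overline Q$,
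\[
\Gamma_j\mu\rightharpoonup\gamma,\qquad(\partial_kw_j)^2\mu\rightharpoonup\sigma_k .
\]
The measure $\sigma=\sum\sigma_k$ has mass $1$. For $S\subset\{1,\dots,m\}$ let $\Sigma_S$ be the face on which $t_k=1$ for $k\in S$ and $0<t_k<1$ for $k\notin S$. Let $a_*\le a^*$ be the lower and upper semicontinuous envelopes of $a$ on $\overline Q$.

\medskip\noindent{\it Step 1.} We show that
\begin{equation}\label{half}
\frac12\le\sum_{S\ne\emptyset}\int_{\Sigma_S}a_*\,d\gamma .
\end{equation}
Monotone functions with bounded integrals are uniformly bounded where all variables are at most $1-\delta$. Applied to $u_j$, this shows that $\gamma$ vanishes on $[0,1)^m$. Apply it next to the functions of $y=(t_k)_{k\notin S}$ obtained by integrating $\Gamma_j$ in the variables of $S$. It shows that the $y$-marginal of $\gamma$ is absolutely continuous on $[0,1)^{m-|S|}$. Hence $\gamma(\{t_k=0\})=0$ for each $k$, and on $\Sigma_S$ the measure $\gamma$ is absolutely continuous with respect to $dy$.

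The function $y\mapsto\sup_{t_S}a(t_S,y)$ is monotone, hence continuous a.e. At each of its continuity points, monotonicity gives $a_*=a^*$ at the corresponding point of $\Sigma_S$. Likewise $a_*(\one)=a^*(\one)$. Thus $a_*=a^*$ holds $\gamma$-a.e. Since $\lim\int a\Gamma_j\le\int a^*d\gamma$, we obtain \eqref{half}.

\medskip\noindent{\it Step 2.} We show that $\sigma_k(\{0<t_k<1\})=0$. Write $w=w_j$. Since $\Omega$ is convex and $Lw\in L^2$, we have $w\in H^2(\Omega)$ \cite[Theorem 3.2.1.3]{Gr}. As $w$ is bounded, $\nabla w\in L^4$.

Let $0\le\zeta\in C^1(\overline Q)$ vanish on $\{t_k=1\}$ and near $\{t_k=0\}$, and put $D_k\zeta=\partial_k\zeta+(n_k-1)\zeta/t_k$. For $\phi\in C^1$, test the equation with $\zeta\phi(w)\partial_kw$ and integrate the term containing $\partial_k|\nabla w|^2$ by parts. This gives
\begin{equation}\label{rellich}
\begin{split}
\int a\zeta\phi(w)\,\partial_k\Gamma_j={}&\frac12\int\zeta\phi'(w)\,\partial_kw\,|\nabla w|^2\\
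&+\int\phi(w)\Big(\partial_kw\,\nabla\zeta\cdot\nabla w-\frac12D_k\zeta\,|\nabla w|^2+\zeta w\,\partial_kw\Big).
\end{split}
\end{equation}
Take $\zeta=\zeta(t_k)\in C_c^1(0,1)$ and $\phi(w)=(1+w)^{-\E}$. The left side is nonnegative and the last integral is bounded. Therefore $\int\zeta(\partial_kw)^3(1+w)^{-1-\E}\le C$. By the Cauchy--Schwarz inequality,
\[
\Big(\int\zeta(\partial_kw)^2\Big)^2\le C\int\zeta(1+w)^{1+\E}\partial_kw=-\frac C{2+\E}\int D_k\zeta\,\big((1+w)^{2+\E}-1\big)\to0 .
\]

\medskip\noindent{\it Step 3.} Now take $\phi=1$ and $\zeta=\eta\psi_\delta$ in \eqref{rellich}. Here $0\le\eta\in C^1(\overline Q)$ and $\psi_\delta(t_k)=s_k\chi(s_k/\delta)$, where $\chi\ge0$ is smooth, $\chi(0)=1$, and $\chi=0$ on $[1,\infty)$. Let $b\in C^1(\overline Q)$ with $b\le a_*$. Since $\partial_k\Gamma_j\ge0$, the left side of \eqref{rellich} is at least $\int b\zeta\,\partial_k\Gamma_j=-\int D_k(b\zeta)\Gamma_j$. Letting $j\to\infty$, we find
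\[
-\int b\eta\psi_\delta'\,d\gamma\le\int\eta\psi'_\delta\,d(\sigma_k-\tfrac12\sigma)+O(\delta).
\]
As $\delta\to0$, the functions $-\psi_\delta'$ stay bounded and converge pointwise to the indicator of $\{t_k=1\}$. Let $\delta\to0$, and then let $b$ increase to $a_*$. We obtain
\[
a_*\gamma\le\tfrac12\sigma-\sigma_k\qquad\mbox{on }\{t_k=1\}.
\]
On $\Sigma_S$ we have $\sigma=\sum_{k\in S}\sigma_k$ by Step 2. Averaging over $k\in S$ gives $a_*\gamma\le(\frac12-\frac1{|S|})\sigma$ there. So the right side of \eqref{half} is at most $\max\{0,\frac12-\frac1m\}$, a contradiction.
\end{proof}

\section{Existence results}

\begin{proof}[Proof of Theorem \ref{T1}]
The map $u\mapsto\lambda_1L^{-1}(au)$ is compact, self-adjoint and nonnegative on $H^1(\Omega)$. It has norm $1$ and preserves $K_m$. Its iterates, applied to the constant $1$, converge to the projection $\varphi_1$ of $1$ on the first eigenspace. That eigenspace contains a nonzero nonnegative function, so $\varphi_1\ne0$. Thus $\varphi_1\in K_m$, $L\varphi_1=\lambda_1a\varphi_1$ and $\inf\varphi_1>0$.

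\medskip\noindent{\it Step 1. Truncation.} Fix $\lambda>\lambda_1$ and $z_0>0$ with $f(z)\ge\lambda z$ for $z\ge z_0$. Let $T_j\to\infty$, $T_j\ge z_0$, realize the lower limit in $F_2$ (any such sequence if $m=1$). Put $q=1+2/N$ and
\[
g_j=0\ \mbox{ on }(-\infty,0],\qquad g_j=f\ \mbox{ on }[0,T_j],\qquad g_j(z)=f(T_j)(z/T_j)^q\ \mbox{ for }z\ge T_j .
\]
Then $g_j(z)\ge\lambda z$ for $z\ge z_0$. The function $g_j$ is locally Lipschitz and is a subcritical power at infinity. Hence $E_j(u)=\frac12\|u\|^2-\int aG_j(u)$ has a locally Lipschitz gradient on $H^1(\Omega)$ and satisfies the Palais--Smale condition. By $F_1$ it has a positive lower bound on every small sphere. Moreover, with $C$ independent of $j$,
\[
E_j(\theta\varphi_1)\le C-\tfrac12(\lambda/\lambda_1-1)\theta^2\|\varphi_1\|^2\qquad(\theta\ge0).
\]

Choose $\Lambda=\Lambda_j\ge0$ so that $Ag_j(z)+\Lambda z$ is nondecreasing. Then $cg_j(z)+\Lambda z$ is nondecreasing in both $c\in[0,A]$ and $z$. So $ag_j(u)+\Lambda u\in\M\cap L^2$ for $u\in K_m$. For the scalar product $\langle u,v\rangle+\Lambda\int uv$, Proposition \ref{lin} gives
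\[
u-\nabla E_j(u)=(L+\Lambda)^{-1}\big(ag_j(u)+\Lambda u\big)\in K_m .
\]
Theorem \ref{MP} yields $u_j\in K_m$ with $Lu_j=ag_j(u_j)$ and $0<E_j(u_j)\le C$. Each $u_j$ is bounded, by subcritical Moser iteration.

\medskip\noindent{\it Step 2. A bound in $H^1$.} Testing with $\varphi_1$ gives
\[
\lambda_1\int au_j\varphi_1=\int ag_j(u_j)\varphi_1\ge\lambda\int au_j\varphi_1-C .
\]
So these integrals are bounded, and so is $\int u_j=\int ag_j(u_j)$. By Proposition \ref{energy}, $\|u_j\|\le C$.

\medskip\noindent{\it Step 3. Removing the truncation.} It suffices to find $j$ with $M_j:=\|u_j\|_\infty\le T_j$. For $m=1$ use \eqref{emb}. Otherwise suppose that $M_j>T_j$ for all $j$. Then
\[
\|Lu_j\|_\infty\le A\bar f(T_j)(M_j/T_j)^q .
\]
If $m\ge3$, this is $o(M_j^{2^*-1})$, because $q<2^*-1$. Lemma \ref{sup} with $\tau=\theta M_j^{2-2^*}$ gives $M_j\le C\theta^{-(m-2)/4}M_j+o(M_j)$, which is false for a large fixed $\theta$. If $m=2$, the bound is $e^{o(M_j^2)}$. The choice $\tau=e^{-\theta M_j^2}$ gives $M_j\le C(1+\theta M_j^2)^{1/2}+o(1)$, which is false for a small fixed $\theta$.
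\end{proof}

For a power it is enough to solve $Lu=cau^{p-1}$ with some $c>0$, since $c^{1/(p-2)}u$ then solves \eqref{eq}.

\begin{proof}[Proof of Theorem \ref{T2}, part 1]
Let $\theta=(p-2)/(p-1)$ and $\mathcal C=\{u\in\M:\ u\le1,\ \int u\ge\theta\}$. This is a nonempty closed convex subset of $L^2$. For $u\in\mathcal C$ put
\[
I(u)=\int au^{p-1},\qquad\mathcal Tu=\frac{L^{-1}(au^{p-1})}{I(u)+\kappa A}.
\]
By Proposition \ref{lin}, $\mathcal Tu\in K_m$ and $\mathcal Tu\le1$. By \eqref{harris} and Jensen's inequality, $I(u)\ge\theta^{p-1}\int a$. Since $\theta^{p-2}\ge1/e$, the hypothesis gives
\[
(1-\theta)I(u)\ge\frac{\theta\int a}{e(p-1)}\ge\theta\kappa A .
\]
This says that $\int\mathcal Tu=I(u)/(I(u)+\kappa A)\ge\theta$. So $\mathcal T$ maps $\mathcal C$ into itself. It is continuous and has precompact range, and Schauder's theorem provides a fixed point.
\end{proof}

Part 2 needs a compactness statement at the critical exponent. Let
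\[
\Theta=\sup\Big\{\int au^{2^*}:\ u\in K_m,\ \|u\|\le1\Big\},
\]
which is finite by \eqref{emb}.

\begin{lemma}\label{cc}
Under the hypotheses of part 2 of Theorem \ref{T2}, every maximizing sequence for $\Theta$ has a subsequence that converges in $L^{2^*}$.
\end{lemma}

\begin{proof}
Let $U(y)=(1+|y|^2)^{-(m-2)/2}$ on $O=(0,\infty)^m$. Put $c_0=\prod n_k$ and
\[
I_1=\int_O|\nabla U|^2dy,\qquad I_2=\int_OU^{2^*}dy,\qquad\Theta_0=\frac{Ac_0I_2}{(c_0I_1)^{2^*/2}}.
\]
By even reflection and the theorem of Aubin and Talenti, $U$ is extremal for the Sobolev inequality on $O$.

\medskip\noindent{\it Step 1.} We show that $\Theta>\Theta_0$. The function $U_\E=\E^{-(m-2)/2}U(s/\E)$ lies in $K_m$, and $d\mu=c_0\big(1-\sum(n_k-1)s_k+O(r^2)\big)ds$. Let $b=\sum b_k$ and $d_2=I_2^{-1}\int_Oy_1U^{2^*}dy$. Then
\[
\int aU_\E^{2^*}\ge Ac_0I_2\big(1-(N-m+b)d_2\E-o(\E)\big).
\]
The quantities $\int_Q(U_\E^2+r^2|\nabla U_\E|^2)\,ds$ and $\int_{O\setminus Q}r|\nabla U_\E|^2ds$ are $o(\E)$ if $m\ge4$. The first of them is $O(\E)$ if $m=3$.

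If $m=3$, then $N>3$ by \eqref{curv}, and $\int_Qs_k|\nabla U_\E|^2ds\ge c\E|\log\E|$. Hence $\|U_\E\|^2\le c_0I_1(1-c'\E|\log\E|)$ for small $\E$, which proves the claim.

If $m\ge4$, put $d_1=I_1^{-1}\int_Oy_1|\nabla U|^2dy$. Then
\[
\|U_\E\|^2\le c_0I_1\big(1-(N-m)d_1\E+o(\E)\big).
\]
The integrals $J_k=\int_0^\infty\rho^k(1+\rho^2)^{-m}d\rho$ satisfy $J_{k+2}/J_k=(k+1)/(2m-k-3)$, so
\[
\frac{d_1}{d_2}=\frac{J_{m+2}J_{m-1}}{J_{m+1}J_m}=\frac{(m+1)(m-2)}{(m-3)m}.
\]
Therefore $\Theta\ge\Theta_0\big(1+(\frac{4(N-m)}{m-3}-b)d_2\E-o(\E)\big)$, and \eqref{curv} proves the claim.

\medskip\noindent{\it Step 2.} Let $u_j$ be maximizing, with $u_j\to u$ weakly in $H^1$, in $L^2$ and a.e. Put $v_j=u_j-u$ and fix a small $\rho>0$. For each $k$, some slice of $u_j$ at a level $t_k\in(1-\rho,1)$ is an element of $K_{m-1}$ with norm at most $C_\rho$. This slice dominates $u_j$ on $\{t_k\le1-\rho\}$. By \eqref{emb} in $m-1$ variables, $u_j$ is bounded on that set in some $L^q$ with $q>2^*$.

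Hence $v_j\to0$ in $L^{2^*}$ away from $t=\one$. Apply the Sobolev inequality on $O$ to $v_j$ times a cutoff supported in $\{r<\rho\}$. Since $\rho$ is arbitrary, we get
\begin{equation}\label{loc}
A\int|v_j|^{2^*}\le\Theta_0\|v_j\|^{2^*}+o(1).
\end{equation}
The Brezis--Lieb lemma now gives $\Theta\le\Theta\|u\|^{2^*}+\Theta_0(1-\|u\|^2)^{2^*/2}$. As $\Theta_0<\Theta$, this forces $\|u\|=1$. So $\|v_j\|\to0$, and \eqref{loc} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}, part 2]
Theorem \ref{T1} covers $p<2^*$. It suffices to show that every sequence $p_j\to2^*$ with $p_j\ge2^*$ contains an exponent for which there is a bounded solution in $K_m$. Choose $T_j\to\infty$ with $T_j^{p_j-2^*}\to1$. Let $u_j$ maximize $\int au^{p_j}$ on the $L^2$-compact set
\[
\mathcal C_j=\{u\in K_m:\ \|u\|\le1,\ u\le T_j\},
\]
and let $\Theta_j$ be the maximum. Comparison with truncations of a fixed function gives $\liminf\Theta_j\ge\Theta$. Also $\Theta_j\le T_j^{p_j-2^*}\int au_j^{2^*}$. So $u_j$ is maximizing for $\Theta$, and by Lemma \ref{cc} we may assume that it converges in $L^{2^*}$.

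Put $v_j=L^{-1}(au_j^{p_j-1})\in K_m$. We claim that $\|v_j\|_\infty=o(T_j)$. For $R>0$ we have
\[
v_j\le CR^{2^*-1}+Cy_j,\qquad y_j=L^{-1}\big((u_j-R)_+^{2^*-1}\big)\in K_m .
\]
By \eqref{emb}, $\|y_j\|\le C\|(u_j-R)_+\|_{2^*}^{2^*-1}\le\E(R)$, where $\E(R)$ is independent of $j$ and tends to $0$ as $R\to\infty$. Lemma \ref{sup} with $\tau=\theta T_j^{2-2^*}$ gives
\[
\|y_j\|_\infty\le\big(C\theta^{-(m-2)/4}\E(R)+\theta\big)T_j .
\]
Taking first $\theta$ small and then $R$ large proves the claim.

Since $\|v_j\|\ge\langle v_j,u_j\rangle=\Theta_j$, the function $\hat v_j=v_j/\|v_j\|$ lies in $\mathcal C_j$ for large $j$. By maximality and convexity,
\[
0\ge\int a\big(\hat v_j^{p_j}-u_j^{p_j}\big)\ge p_j\int au_j^{p_j-1}(\hat v_j-u_j)=p_j\|v_j\|\big(1-\langle\hat v_j,u_j\rangle\big).
\]
Hence $u_j=\hat v_j$, that is, $Lu_j=\|v_j\|^{-1}au_j^{p_j-1}$.
\end{proof}

\section{Nonexistence results}

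In this section $m\ge3$, $f(u)=u^{p-1}$ and $a$ is admissible. For a solution $u$ we put $V=au^{p-2}$, so that $Lu=Vu$ and $\|u\|^2=\int au^p$.

\subsection{Concentrated weights}

\begin{lemma}\label{weighted}
Let $0<\beta\le1$ and $\beta<m-2$. There is $C=C(N,\beta)$ such that every solution of \eqref{eq} satisfies
\[
\int u|\nabla u|\le CJ,\qquad\mbox{where}\quad J=\int r^\beta au^p .
\]
\end{lemma}

\begin{proof}
By Lemma \ref{hardy}, $r^\beta u$ and $v=r^{\beta/2}u$ belong to $H^1(\Omega)$, and
\begin{equation}\label{w1}
\int\big(r^\beta|\nabla u|^2+r^{\beta-2}u^2\big)\le C\|v\|^2 .
\end{equation}
As $\beta\le1$, this gives $\int u|\nabla u|\le C\|v\|^2$. It remains to show that $\|v\|^2\le CJ$.

Since $|\nabla r|=1$ a.e., testing with $r^\beta u$ gives $J=\|v\|^2-\frac{\beta^2}4\|v/r\|_2^2$. By Lemma \ref{hardy} and $\beta<m-2$, it follows that $\|v\|^2\le CJ+C\|v\|_2^2$. Using $\|v\|_2\le\E\|v\|+C_\E\|v\|_1$, we obtain
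\begin{equation}\label{w2}
\|v\|\le CJ^{1/2}+C\int u .
\end{equation}

Testing with $1/(u+\delta)$ and letting $\delta\to0$ shows that $\int V\le1$. Now test with $\zeta=\min\{1,r/\rho\}$, where $0<\rho<1$. Since $\zeta^2\le(r/\rho)^\beta$, the Cauchy--Schwarz inequality and \eqref{w1} give
\[
\int u=\int Vu\zeta-\int\nabla u\cdot\nabla\zeta+\int u(1-\zeta)\le\rho^{-\beta/2}J^{1/2}+C\rho^{(m-2-\beta)/2}\|v\| .
\]
Insert this in \eqref{w2} and fix $\rho$ small.
\end{proof}

Consider the polynomial vector field
\[
X=-\tfrac12\big((1-t_1^2)x^1,\dots,(1-t_m^2)x^m\big).
\]
It is tangent to $\partial\Omega$. The matrix $DX$ is symmetric, with eigenvalues among $(t_k^2-1)/2$ and $(3t_k^2-1)/2$, so $DX\le I$. Also
\[
H:=\dv X=m-\tfrac12\sum(n_k+2)(1-t_k^2)\ge m-Cr .
\]
The following identity is proved in the Appendix.

\begin{lemma}\label{poho}
Suppose that $a\in C^1(Q)$ and that $X\cdot\nabla a$ is bounded. If a solution $u$ of \eqref{eq} is bounded or belongs to $K_m$, then
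\[
\int\nabla u\cdot DX\,\nabla u-\frac12\int H\big(|\nabla u|^2+u^2\big)=-\frac1p\int(Ha+X\cdot\nabla a)u^p .
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $a>0$ and $u$ be as in Lemma \ref{poho}, and put $W=-X\cdot\nabla\log a$. Testing with $Hu$ gives
\[
\int H\big(|\nabla u|^2+u^2\big)=\int Hau^p-\int u\nabla u\cdot\nabla H .
\]
Since $\int\nabla u\cdot DX\,\nabla u\le\int au^p$, Lemma \ref{poho} yields
\[
\int\Big[\Big(\frac12-\frac1p\Big)H-1+\frac Wp\Big]au^p\le C\int u|\nabla u| .
\]
By the lower bound on $H$ and Lemma \ref{weighted},
\begin{equation}\label{master}
\int\Big(e_p+\frac Wp\Big)au^p\le C_1\int r^\beta au^p,\qquad e_p=\frac m{2^*}-\frac mp\ge0,
\end{equation}
where $C_1=C_1(N,\beta)$ depends neither on $a$ nor on $p$.

For $a=a_\alpha$,
\[
W=\frac\alpha2\sum(1-t_k^2)+\frac{\alpha\beta}2r^{\beta-2}\sum t_k(1+t_k)s_k^2 ,
\]
which is bounded. The first term is at least $\alpha r/2$. For $r\le1/2$ the second is at least $\frac38\alpha\beta r^\beta$. So $W\ge\alpha\beta r^\beta/4$ everywhere, and \eqref{master} is impossible if $\alpha\beta>4C_1p$.

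For $a=(t_1\cdots t_m)^\alpha$ we have $W\ge\alpha r/2$. If $m\ge4$, use \eqref{master} with $\beta=1$. If $m=3$ and $p>6$, then $e_p>0$ and $e_p+W/p\ge(2e_p\alpha r/p)^{1/2}$, so we may use \eqref{master} with $\beta=1/2$.
\end{proof}

\subsection{Large exponents}

\begin{lemma}\label{stab}
Let $u\in K_m$ be a solution that depends on $t_k$, and let $x_i$ be one of the coordinates of $x^k$. If $\eta$ is Lipschitz on $\overline\Omega$ and vanishes on $\{x_i=0\}\cup\{t_k=1\}$, then
\[
(p-2)\int au^p\eta^2\le\int u^2|\nabla\eta|^2 .
\]
\end{lemma}

\begin{proof}
Let $B^+=B^{n_k}\cap\{x_i>0\}$ and $\Omega^+=\Omega\cap\{x_i>0\}$. In $\Omega^+$ the function $w=\partial_{x_i}u$ is nonnegative and not identically zero. Along almost every line of $\Omega^+$ in the direction $x_i$, the function $au^{p-1}$ is nondecreasing, and its pointwise derivative is at least $(p-1)Vw$. Hence, as measures in $\Omega^+$,
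\begin{equation}\label{diff}
-\Delta w+w=\partial_{x_i}(au^{p-1})\ge(p-1)Vw\ge0 .
\end{equation}
By the strong maximum principle, $w>0$ a.e.\ in $\Omega^+$.

Let $\xi\in H^1(\Omega)\cap L^\infty$ vanish whenever $x^k$ is outside a fixed compact subset of $B^+$. A superscript $\E$ will denote convolution in $x^k$ alone with an even mollifier. For small $\E$ and $\delta>0$, the function $\varphi=\xi^2/(w^\E+\delta)$ lies in $H^1\cap L^\infty$. Testing \eqref{eq} with $-\partial_{x_i}\varphi^\E$ and using the inequality in \eqref{diff} on each line, we get
\[
(p-1)\int\frac{(Vw)^\E}{w^\E+\delta}\,\xi^2\le\langle w^\E,\varphi\rangle\le\|\xi\|^2 .
\]
The last step is Young's inequality. Let $\E\to0$ and then $\delta\to0$. Fatou's lemma gives $(p-1)\int V\xi^2\le\|\xi\|^2$.

The same holds in $\{x_i<0\}$. We may therefore take $\xi=\min\{u,T\}(|\eta|-1/T)_+$ and let $T\to\infty$. This gives
\[
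(p-1)\int Vu^2\eta^2\le\|u\eta\|^2=\langle u,u\eta^2\rangle+\int u^2|\nabla\eta|^2=\int Vu^2\eta^2+\int u^2|\nabla\eta|^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
Call the three variables $t_1,t_2,t_3$, and let $u\in K_m$ be a solution. Since $a=u^{1-p}Lu$, the function $u$ depends on each of them.

For $k\le3$ put $\chi_k=s_k(r_3^2+\E)^{-1/2}$. Then $\sum\chi_k^2\le1$ and $\partial\chi_k/\partial t_k\le0$. With $\theta=\E/(r_3^2+\E)$,
\[
\sum_{k\le3}|\nabla\chi_k|^2=\frac{(1-\theta)(2+\theta^2)}{r_3^2}\le\frac2{r_3^2}.
\]
Summing over the coordinates $x_i$ of $x^k$, we have
\[
\sum_i|\nabla(x_i\chi_k)|^2=n_k\chi_k^2+2t_k\chi_k\frac{\partial\chi_k}{\partial t_k}+t_k^2|\nabla\chi_k|^2\le n\chi_k^2+|\nabla\chi_k|^2 .
\]
Apply Lemma \ref{stab} to each $\eta=x_i\chi_k$, add the inequalities, and let $\E\to0$. By Lemma \ref{hardy} with $l=3$,
\[
(p-2)\int au^p\min_{k\le3}t_k^2\le n\int u^2+2\int\frac{u^2}{r_3^2}\le\big(n+8+6(n+1)^2\big)\|u\|^2 .
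\]
Both $au^p$ and $\min_{k\le3}t_k^2$ belong to $\M$, and
\[
\int\min_{k\le3}t_k^2=\int_0^12\tau\prod_{k\le3}(1-\tau^{n_k})\,d\tau\ge\int_0^12\tau(1-\tau)^3d\tau=\frac1{10}.
\]
By \eqref{harris}, $\int au^p\min_{k\le3}t_k^2\ge\|u\|^2/10$. Hence $p\le60n^2+130n+142<60(n+2)^2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
1. The inclusion follows from Theorem \ref{T1}. For the two weights named, Theorem \ref{T4} excludes $p\ge60(N+2)^2$. For $a_\alpha$ with $\alpha\ge60(N+2)^2C_0$, Theorem \ref{T3} excludes the remaining $p\ge2^*$.

For $a=|x|^\alpha$ the function $W=\frac\alpha2|x|^{-2}\sum t_k^2(1-t_k^2)$ is bounded and is at least $\frac\alpha{2m}\sum t_k^2s_k$. Applying \eqref{harris} with the normalized measures $s_k\mu$ gives
\[
\int Wau^p\ge c\alpha\sum_k\int s_kau^p\ge c\alpha\int rau^p,\qquad c=c(N)>0 .
\]
If $m\ge4$ and $\alpha$ is large, this contradicts \eqref{master} with $\beta=1$ for all $2^*\le p\le60(N+2)^2$.

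2. If $a$ depends on at most two variables, apply Theorem \ref{T1} on the product of two of the balls and extend the solution as a constant in the other variables, as in \cite{CM}. Otherwise apply Theorem \ref{T4}.
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Proposition \ref{lin}]
1. Consider first one ball $B^n$. Let $g(t)$ be smooth, nondecreasing, and constant near $0$ and near $1$, and let $z(\tau,t)$ be its Neumann heat flow. Then $y=z_t/t$ satisfies $y_\tau=y_{tt}+\frac{n+1}ty_t$. So $y$ is a smooth radial solution of the heat equation in $B^{n+2}$, with zero boundary values and nonnegative initial values. Hence $y\ge0$. By approximation, the flow preserves all nondecreasing radial functions in $L^2$.

Thus the $k$th factor of $P_\tau$ preserves monotonicity in $t_k$. It preserves monotonicity in the other variables because it preserves order. This proves the claim for $P_\tau$, and hence for $(L+\Lambda)^{-1}=\int_0^\infty e^{-(1+\Lambda)\tau}P_\tau\,d\tau$.

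2. Replacing $h$ by $P_\E h$ and letting $\E\to0$ afterwards, we may assume that $h$ and $v=L^{-1}h$ are smooth on $\overline\Omega$. Fix $k$. Since $v_{t_k}\ge0$, with equality at $t_k=1$, we have $\Delta_{x^k}v=v_{t_kt_k}\le0$ there. So $\tilde v=v|_{t_k=1}$, regarded as a function on $\Omega$, satisfies
\[
-\Delta\tilde v+\tilde v=(h+\Delta_{x^k}v)|_{t_k=1}\le\|h\|_\infty .
\]
Hence $y=\tilde v-v$ satisfies $-\Delta y+y\le\|h\|_\infty$. It vanishes on $\{t_k=1\}$ and has zero normal derivative on the rest of the boundary. The function $\psi_k=\|h\|_\infty(1-t_k^2)/(2n_k)$ satisfies the same boundary conditions and the reverse inequality. Testing with $(y-\psi_k)_+$ gives $y\le\psi_k$.

Moving the variables to $1$ one at a time, we find $v(\one)\le v+\sum\psi_k$. Now integrate, using $\int v=\int h$ and $\int(1-t_k^2)=2/(n_k+2)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{poho}]
The flow $\Phi_\tau$ of $X$ consists of diffeomorphisms of $\overline\Omega$. It preserves the set $\{t\in Q\}$ and decreases every $t_k$. Let $J_\tau=1+\tau H+O(\tau^2)$ be its Jacobian, and put $u_\tau=u\circ\Phi_\tau$. We test \eqref{eq} with $\varphi_\tau=(u_\tau-u_{-\tau})/(2\tau)$, which tends to $X\cdot\nabla u$ in $L^2$ as $\tau\downarrow0$.

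\medskip\noindent{\it Step 1. The linear terms.} A change of variables in the term containing $u_{-\tau}$ gives
\[
\int\nabla u\cdot\nabla\varphi_\tau=\int\nabla u\cdot\frac{D\Phi_\tau^T-J_\tau(D\Phi_\tau)^{-1}}{2\tau}\,(\nabla u)\circ\Phi_\tau\ \to\ \int\nabla u\cdot DX\,\nabla u-\frac12\int H|\nabla u|^2 .
\]
In the same way $\int u\varphi_\tau\to-\frac12\int Hu^2$.

\medskip\noindent{\it Step 2. The nonlinear term.} We have $u\in L^p$; for $u\in K_m$ this follows from \eqref{harris}. Put $Y=pu^{p-1}X\cdot\nabla u$. Since $u$ is locally absolutely continuous on almost every orbit,
\[
Y_\tau:=\frac{u_\tau^p-u_{-\tau}^p}{2\tau}=\frac1{2\tau}\int_{-\tau}^\tau Y\circ\Phi_{\tau'}\,d\tau' .
\]
If $u$ is bounded, then clearly $Y\in L^1$. If $u\in K_m$, then $Y\le0$, and $Y\in L^1$ follows from $Y_\tau\in L^1$ by Tonelli's theorem. In both cases $Y_\tau\to Y$ in $L^1$. By a change of variables and dominated convergence,
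\[
\int aY=\lim_{\tau\downarrow0}\int u^p\,\frac{J_{-\tau}\,a\circ\Phi_{-\tau}-J_\tau\,a\circ\Phi_\tau}{2\tau}=-\int(Ha+X\cdot\nabla a)u^p .
\]

It remains to check that $\int au^{p-1}\varphi_\tau\to\frac1p\int aY$. This is immediate for bounded $u$. If $u\in K_m$, then $u_\tau\le u\le u_{-\tau}$, and so $u^{p-1}|\varphi_\tau|\le|Y_\tau|$. The integrands are then uniformly integrable and converge in measure, and Vitali's theorem applies.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{AM} Adimurthi and G. Mancini, The Neumann problem for elliptic equations with critical nonlinearity, in \emph{Nonlinear Analysis}, Scuola Norm. Sup., Pisa, 1991.
\bibitem{BSS} V. Barutello, S. Secchi and E. Serra, A note on the radial solutions for the supercritical H\'enon equation, \emph{J. Math. Anal. Appl.} 341 (2008).
\bibitem{BNW} D. Bonheure, B. Noris and T. Weth, Increasing radial solutions for Neumann problems without growth restrictions, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 29 (2012).
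\bibitem{BN} H. Brezis and L. Nirenberg, Positive solutions of nonlinear elliptic equations involving critical Sobolev exponents, \emph{Comm. Pure Appl. Math.} 36 (1983).
\bibitem{CFRS} X. Cabr\'e, A. Figalli, X. Ros-Oton and J. Serra, Stable solutions to semilinear elliptic equations are smooth up to dimension 9, \emph{Acta Math.} 224 (2020).
\bibitem{CW} J. Chabrowski and M. Willem, Least energy solutions of a critical Neumann problem with a weight, \emph{Calc. Var. Partial Differential Equations} 15 (2002).
\bibitem{CM} C. Cowan and A. Moameni, A new variational principle, convexity, and supercritical Neumann problems, \emph{Trans. Amer. Math. Soc.} 371 (2019), 5993--6023.
\bibitem{CM2} C. Cowan and A. Moameni, On supercritical elliptic problems: existence, multiplicity of positive and symmetry breaking solutions, arXiv:2206.12752.
\bibitem{Da} E. B. Davies, \emph{Heat Kernels and Spectral Theory}, Cambridge University Press, 1989.
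\bibitem{DLN} D. G. de Figueiredo, P.-L. Lions and R. D. Nussbaum, A priori estimates and existence of positive solutions of semilinear elliptic equations, \emph{J. Math. Pures Appl.} 61 (1982).
\bibitem{GG} F. Gladiali and M. Grossi, The H\'enon equation beyond the critical Sobolev exponent, arXiv:2610.39976.
\bibitem{GW} A. Greco and T. Weth, Symmetry versus Morse index for semilinear Neumann problems, arXiv:2612.38025.
\bibitem{Gr} P. Grisvard, \emph{Elliptic Problems in Nonsmooth Domains}, Pitman, 1985.
\bibitem{KMM} A. Khatib, A. Moameni and S. Mousavinasr, A Neumann problem with supercritical and exponential growth in dimension $N\ge3$, preprint.
\bibitem{Mo} A. Moameni, A variational principle for problems with a hint of convexity, arXiv:1705.08348.
\bibitem{Pa} D. Passaseo, Nonexistence results for elliptic problems with supercritical nonlinearity in nontrivial domains, \emph{J. Funct. Anal.} 114 (1993).
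\bibitem{ST} E. Serra and P. Tilli, Monotonicity constraints and supercritical Neumann problems, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 28 (2011).
\bibitem{Wa} X.-J. Wang, Neumann problems of semilinear elliptic equations involving critical Sobolev exponents, \emph{J. Differential Equations} 93 (1991).
\end{thebibliography}

\end{document}
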